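# Chaotic jumps of a dimer on a periodic substrate at every bond stiffness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two atoms joined by a spring of stiffness $K$ and sliding without friction on a commensurate sinusoidal substrate of amplitude $U_0$. Simulations have shown chaos for weak bonds and have suggested that it disappears above $K_c=4U_0/\pi^2$. We prove that there is no such threshold. For every $K>0$ there is an interval of energies on which the dimer can perform any prescribed sequence of left and right jumps, so that the topological entropy is positive. For $K>K_c$ this holds at all but finitely many energies in $4U_0<E\le 2U_0+\pi^2K/2$. The effect is invisible in the linearized problem and first appears at fourth order in the stretching amplitude. Stiff Lennard-Jones bonds are also treated.

## I. Introduction

A dimer in a periodic channel is the simplest adsorbate whose translation can exchange energy with an internal vibration. This exchange affects thermal diffusion [1] and can produce irregular transport without any noise [2–5]. Fusco, Fasolino and Janssen [2] simulated the frictionless dimer and found, for weak bonds, a chaotic window between oscillation and drift. From an energy balance they concluded that chaos is absent above a critical stiffness. Later work has related chaos to molecular diffusion [5] and has derived integrable amplitude equations for the parametric resonances [6]. These studies are numerical or asymptotic. We know of no proof of chaos at a prescribed stiffness.

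The general criteria do not settle the question. Melnikov's method for coupled oscillators [7] needs a sufficiently weak coupling. For a stiff dimer the barrier top is a saddle-centre, and the standard criterion [8] requires the linearized vibration to be reflected by the separatrix. Here the reflection vanishes identically. For a soft dimer the barrier top is a saddle with two real exponents. The known results [9] then assume transversal loops, usually along the slow direction. The loop that transports the dimer follows the fast direction, and such loops alone need not generate chaos [10].

We prove chaos for every stiffness. The common ingredient is an explicit residue at fourth order in the stretching amplitude. For stiff bonds its use is a higher-order Melnikov argument, in the spirit of Yagasaki [11]. For soft bonds we show that the same residue prevents two invariant surfaces from matching near the saddle, and we build the chaotic orbits without assuming transversality. We borrow the Hamilton–Jacobi description of separatrices [12], the use of complex singularities as obstructions [13], and the methods of topological crossing [14] and stretching along paths [15].

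Section II defines the model and states the theorem. Section III computes the residue. Section IV shows that the invariant manifolds split, Sect. V constructs the chaotic orbits, and Sect. VI discusses the scope of the result.

## II. Model

In the units of Ref. [2], the lattice constant and the bond length are both $2\pi$, and the energy is

$$E=\tfrac12(\dot x_1^2+\dot x_2^2)+U_0(2-\cos x_1-\cos x_2)+\tfrac K2(x_2-x_1-2\pi)^2 . \tag{1}$$

We measure time in units of $U_0^{-1/2}$ and put

$$x=\frac{x_1+x_2}{2}-\pi,\quad y=\frac{x_2-x_1}{2}-\pi,\quad \kappa=\frac{2K}{U_0},\quad h=\frac{E-4U_0}{2U_0},\quad \lambda=\sqrt{1-\kappa}.$$

With $q=(x,y)$ the motion obeys

$$\ddot q=\nabla G,\qquad h=\tfrac12|\dot q|^2-G,\qquad G=1+\cos x\cos y-\tfrac\kappa2y^2 . \tag{2}$$

The system is invariant under $x\to x+2\pi$ and under a change of sign of $x$, $y$ or $t$. The barrier tops $O_\pm=(\pm\pi,0)$ are equilibria with $h=0$.

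At fixed $h$, the section $\Sigma=\{x=0,\ \dot x>0\}$ has coordinates $(y,p)$, where $p=\dot y$. Each of the reflections $R_1(y,p)=(y,-p)$ and $R_2=-R_1$ extends to a symmetry that reverses time and exchanges $O_-$ with $O_+$.

A *passage* is an instant at which $x\in2\pi\mathbb Z$. We call an energy *chaotic* if its level, with $x$ taken modulo $2\pi$, contains a compact invariant set with two properties:

- Each orbit in the set makes passages with $\dot x\neq0$, separated by times at most some $T_0$.
- Every bi-infinite sequence of signs occurs as the signs of $\dot x$ at successive passages.

The return map then has the full shift on two symbols as a factor. The topological entropy is at least $(\ln2)/T_0$, and by the variational principle and Ruelle's inequality [16] some invariant measure has a positive Lyapunov exponent. There is also an invariant measure of the return map under which the signs are independent and unbiased. Under it the dimer performs a random walk, with mean square displacement $4\pi^2n+O(1)$ after $n$ passages.

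**Theorem.** *Let $U_0>0$ and $K_c=4U_0/\pi^2$.*

*(i) For every $K>0$ there is a nonempty open interval of chaotic energies with endpoint $4U_0$.*

*(ii) If $K>K_c$, all but finitely many energies in $4U_0<E\le2U_0+\pi^2K/2$ are chaotic.*

*(iii) If the spring is replaced by a Lennard-Jones bond of the same length and of stiffness $K>U_0/2$, all energies slightly above $4U_0$ are chaotic.*

The value $K_c$, which corresponds to $\kappa=8/\pi^2$, solves the energy balance from which Ref. [2] obtains its threshold.

## III. Expansion about the rigid motion

Write $\tau=\tanh t$. The rigid dimer goes from $O_-$ to $O_+$ along the separatrix

$$y=0,\qquad \dot x=2\,\mathrm{sech}\,t,\qquad \cos x=1-2\tau^2 .$$

Small vibrations about this motion satisfy

$$\ddot y=(\lambda^2-2\,\mathrm{sech}^2t)\,y, \tag{3}$$

with solutions $\eta_\pm=e^{\pm\lambda t}(\pm\lambda-\tau)$. Each keeps its exponent from $t=-\infty$ to $t=+\infty$, so there is no reflection. We abbreviate $\eta=\eta_+$ and note that $(\eta,\dot\eta)=(\lambda,-\kappa)$ at $t=0$.

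An invariant surface in the level $h=0$ is Lagrangian. Where it projects regularly, it has the form $\dot q=\nabla S$ with $|\nabla S|^2=2G$. For a surface containing the separatrix, write

$$S=S_0(x)+S_2(x)y^2+S_4(x)y^4+\cdots .$$

Primes denote derivatives in $x$, and dots denote derivatives along the separatrix. Then

$$\dot S_2+2S_2^2=-\tfrac12(\kappa+\cos x),\qquad \dot S_4+8S_2S_4=\tfrac1{24}\cos x-\tfrac12(S_2')^2 .$$

We take the solution $2S_2=\dot\eta/\eta$, for which

$$S_2'=-\frac{\mathrm{sech}\,t\,(1-2\lambda\tau+\tau^2)}{4(\lambda-\tau)^2}.$$

The second equation becomes

$$\frac{d}{dt}(\eta^4S_4)=e^{4\lambda t}Q(\tau), \tag{4}$$

$$Q=\tfrac1{24}(1-2\tau^2)(\lambda-\tau)^4-\tfrac1{32}(1-\tau^2)(1-2\lambda\tau+\tau^2)^2 .$$

Call a primitive $I$ of the right-hand side of Eq. (4) *regular at $\pm\infty$* if $e^{-4\lambda t}I$ is a convergent power series in $e^{\mp2t}$ near that end.

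**Lemma 1.** *If $I^-$ and $I^+$ are primitives regular at $-\infty$ and $+\infty$ respectively, then*

$$(I^+-I^-)\sin2\pi\lambda=\frac{\pi\lambda\kappa^2}{9}. \tag{5}$$

*Proof.* Under $t\to t+i\pi$ the integrand is multiplied by $e^{4\pi i\lambda}$, and so is each $I^\pm$ near its own end. The integral around a long rectangle with horizontal sides on $\mathrm{Im}\,t=0$ and $\mathrm{Im}\,t=\pi$ is therefore $(1-e^{4\pi i\lambda})(I^--I^+)$.

The only pole inside is at $t=i\pi/2$. With $t=i\pi/2+u$ we have $\tau=\coth u$. Let $m_k$ be the residue of $e^{\mu u}\coth^ku$ at $u=0$. Since a derivative has no residue,

$$m_0=0,\qquad m_1=1,\qquad m_{k+1}=m_{k-1}+\mu m_k/k. \tag{6}$$

For $\mu=4\lambda$ this gives

$$m_2=4\lambda,\qquad m_3=1+8\lambda^2,\qquad m_4=\tfrac{16}3\lambda+\tfrac{32}3\lambda^3,$$

$$m_5=1+\tfrac{40}3\lambda^2+\tfrac{32}3\lambda^4,\qquad m_6=\tfrac{92}{15}\lambda+\tfrac{64}3\lambda^3+\tfrac{128}{15}\lambda^5 .$$

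The two terms of $Q$ contribute

$$\tfrac1{24}\left(-\tfrac{44}{15}\lambda+\tfrac{20}3\lambda^3-\tfrac{56}{15}\lambda^5\right)-\tfrac1{32}\left(-\tfrac{112}{15}\lambda+16\lambda^3-\tfrac{128}{15}\lambda^5\right)=\tfrac19\lambda(1-\lambda^2)^2 .$$

The contour integral is thus $2\pi i\,e^{2\pi i\lambda}\lambda\kappa^2/9$, which gives Eq. (5). ∎

## IV. Dynamics of the full system

Let $\xi$ be the displacement of $x$ from a barrier top, in either orientation. Then

$$\ddot\xi=\sin\xi\cos y,\qquad \ddot y=\cos\xi\sin y-\kappa y . \tag{7}$$

### A. Strong harmonic bonds

Let $\kappa>8/\pi^2$ and $0<h\le h_1=\kappa\pi^2/8-1$. On the lines $y=\pm\pi/2$ we have $G=-h_1$ and the force points inwards. Orbits starting between these lines therefore satisfy $\cos y\ge0$ for all time, and $|\xi|$ is convex in $t$ while $|\xi|\le\pi$.

The invariant plane $\xi=\dot\xi=0$ contains one periodic orbit $\Gamma_h$ of energy $h$, in which the dimer vibrates on top of the barrier. By the convexity, $\Gamma_h$ is hyperbolic with positive multipliers. On its unstable manifold $|\xi|$ increases until it reaches $\pi$ with nonzero speed. Conversely, an orbit with $|\xi|<\pi$ for all negative times has $\xi\to0$ as $t\to-\infty$, so it belongs to this manifold.

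The unstable manifold of the orbit at $x=-\pi$ thus first meets $\Sigma$ in an analytic Jordan curve $C_h$, which depends analytically on $h$. This curve is centrally symmetric, so it surrounds the origin. The stable manifold of the orbit at $x=\pi$ meets $\Sigma$ in $R_1C_h$.

**Lemma 2.** *If $\kappa\ge1$, then $C_h\ne R_1C_h$ for all small $h>0$.*

*Proof.* The centre-unstable manifold of $O_-$ can be chosen symmetric in $y$ and of any finite smoothness, jointly in $\kappa$. It contains the local unstable manifolds of the small orbits $\Gamma_h$. Continued along the separatrix, it has coordinates $(x,y,p)$ with $-\pi\le x\le0$.

Let $F(x,y,p)$ be the energy $h$ on this manifold. It is a first integral and is even in $(y,p)$. Its quadratic part is the invariant of Eq. (3) that equals $(p^2-\lambda^2y^2)/2$ at $x=-\pi$:

$$F_2=\frac{(\eta_+p-\dot\eta_+y)(\eta_-p-\dot\eta_-y)}{2\kappa},\qquad F_2\big|_{x=0}=\frac{\kappa y^2}{2}-\frac{\lambda^2p^2}{2\kappa}.$$

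Since $F_2|_{x=0}$ is even in $p$,

$$D(y,p):=F(0,y,-p)-F(0,y,p)=d_1y^3p+d_2yp^3+\cdots .$$

If $C_h=R_1C_h$, then $D$ vanishes on $C_h$. These curves surround the origin and shrink to it. Coincidence along a sequence $h\to0$ would therefore give zeros of $D$ accumulating at the origin on every ray, and would force $d_1=d_2=0$.

Suppose $\kappa>1$, so that $\lambda=i\omega$ with $\omega>0$. Then $\eta$ has no real zeros, and $\partial_pF_2=\lambda y$ on the complex line $p=(\dot\eta/\eta)y$. Hence $F=0$ has a formal complex solution

$$p=2S_2y+4S_4y^3+\cdots$$

whose coefficients are continuous on $[-\pi,0]$. This formal surface is invariant and has zero energy, so Eq. (4) applies.

Both $I^-$ and $I^+$ exist, by termwise integration. Since $S_4$ has a limit as $t\to-\infty$, whereas $\eta^{-4}$ does not, we have $\eta^4S_4=I^-$. The centre-stable manifold of $O_+$, whose energy at $x=0$ is $F(0,y,-p)$, gives $I^+$ in the same way. At $x=0$ the two solutions are

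$$p^\pm=-\kappa y/\lambda+4I^\pm(0)\,y^3/\lambda^4+\cdots .$$

To leading order $D(y,p^-)=\lambda y\,(p^--p^+)$. Comparing the coefficients of $y^4$ and using Eq. (5), we obtain

$$\kappa^2d_2-\omega^2d_1=\frac{4\pi\kappa\omega}{9\sinh2\pi\omega}\neq0 . \tag{8}$$

By continuity, $d_2=2/9$ at $\kappa=1$. ∎

### B. Weak harmonic bonds

Now let $0<\kappa<1$. A barrier top $O$ is a saddle with exponents $\pm1$ and $\pm\lambda$, where $0<\lambda<1$. The plane $\xi=\dot\xi=0$ contains two homoclinic loops $y=\pm Y(t)$, with

$$\dot Y^2=4\sin^2(Y/2)-\kappa Y^2,\qquad \dot Y(0)=0 .$$

The maximum $Y_m=Y(0)$ lies in $(0,2\pi)$, and $Y_m\ge\pi$ exactly when $\kappa\le4/\pi^2$.

Let $\Pi$ be the section $\dot y=0$ near $y=Y_m$, with coordinates $(\xi,\dot\xi)$ at fixed $h$. The reflection $y\to-y$ does not affect $x(t)$, so we identify $\Pi$ with its copy on the other loop when convenient.

At $h=0$, the unstable and stable manifolds of $O$, followed along the loop, cut $\Pi$ in analytic curves $\mathcal U$ and $\mathcal S$ through the origin. Both are centrally symmetric, and they are mirror images in either axis.

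We also use a small disc $B=\{\xi^2+y^2\le\delta^2\}$. In it, $\xi^2+y^2$ is strictly convex along every nonconstant orbit. An orbit entering $B$ therefore either converges to $O$ or leaves transversally, and in the second case its exit point depends continuously on the data.

**Lemma 3.** *Near the origin, $\mathcal U$ and $\mathcal S$ meet only at the origin. They are transversal if $\kappa\ge3/4$.*

*Proof.* The curves are tangent exactly when $L=-d^2/dt^2+\cos Y$ has a zero eigenvalue. The function $\dot Y$ has one zero and satisfies $L\dot Y=\kappa\dot Y$. So $\kappa$ is the second eigenvalue, and only the lowest eigenvalue can vanish.

*Case $\kappa\ge3/4$.* Here $Y<\pi$, and

$$L(Y^2)=4\kappa Y^2-4(1-\cos Y)-2Y\sin Y+Y^2\cos Y .$$

The right-hand side vanishes at $Y=0$. Its derivative in $Y$ is at least $6Y-(6+Y^2)\sin Y$. This is positive on $(0,\pi]$, because $\sin Y\le Y-Y^3/6+Y^5/120$. Pairing $L(Y^2)>0$ with the positive ground state shows that the lowest eigenvalue is positive.

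*Case $\kappa\le4/\pi^2$.* With $\phi=Y/2$ one finds $L\sin\phi=\kappa f(\phi)$, where $f=\phi(\cos\phi-\phi\sin\phi)$. Hence

$$\int\sin\phi\;L\sin\phi\,dt=2\kappa\int_0^{Y_m/2}f(\phi)\left(1-\frac{\kappa\phi^2}{\sin^2\phi}\right)^{-1/2}d\phi .$$

The weight is increasing. On $(0,\pi)$ the function $f$ changes sign once, from positive to negative, at a point below $\pi/2$. Moreover $\int_0^{\pi/2}f\,d\phi=1-\pi/2<0$ and $Y_m/2\ge\pi/2$. The integral is therefore negative, and so is the lowest eigenvalue.

*Remaining case.* By analyticity it suffices to exclude $\mathcal U=\mathcal S$. If the curves coincide, the even ground state of $L$ shows that they form a graph $\dot\xi=g(\xi)$, and the mirror symmetry gives $g\equiv0$. Thus all points of the curve $G=0$ near $(0,Y_m)$, released from rest, fall into $O$.

Put $u_{1,2}=y\pm\xi$, so that $\ddot u_i=\sin u_i-\kappa y$. Call a point of $G=0$, other than $O$, *monotone* if its orbit from rest tends to $O$ with $\dot u_1,\dot u_2\le0$. The point $(0,Y_m)$ is monotone. We need two facts.

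First, monotonicity is an open property among orbits that reach the local stable manifold by a fixed time. Indeed, the speeds $v_i=-\dot u_i$ of a monotone orbit satisfy

$$-\ddot v_1+(\cos u_1-\kappa/2)v_1=\kappa v_2/2\ge0,$$

and the same equation with the indices exchanged. The strong maximum principle and Hopf's lemma give $v_i>0$ for $t>0$ and $\dot v_i(0)>0$. This controls finite times. On the local stable manifold,

$$\dot\xi=-\xi(1+O(\delta^2)),\qquad \dot y=-\lambda y(1+O(\delta^2)).$$

So the orbit enters the forward invariant cone $|\xi|<\lambda y/2$, where $v_i>0$. This controls large times.

Second, the monotone points form a compact set. They are bounded, since $u_i\ge0$ and $\kappa y^2\le4$. A limit point differs from $O$, which is isolated in $G=0$, and its orbit decreases to an equilibrium with $u_i\ge0$ and $G=0$. If that equilibrium were not $O$, we would have

$$\sin u_1=\sin u_2=\kappa y>0,\qquad y\le1/\kappa<\pi .$$

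Then $u_i\in(0,\pi)$, and either $u_1=u_2$ or $u_1+u_2=\pi$. These alternatives give $G=1-\cos y-\frac y2\sin y>0$ and $G\ge1-\pi/4>0$ respectively. Both are impossible.

The accumulation points of the monotone set thus form a nonempty compact set. Choose one with maximal $u_1$. There $\ddot u_2\neq0$, so the curve $G=0$ is locally an analytic graph over $u_1$. Nearby monotone orbits remain in $B$ after a fixed time, and so lie on the local stable manifold. By analyticity the same is true for all nearby points of the curve, and by the first fact they are all monotone. This contradicts maximality. ∎

The next lemma takes the place of Lemma 2 for weak bonds.

**Lemma 4.** *There is no sequence of orbits in the unstable manifold of $O_-$ that converge to the rigid separatrix, cross the disc $B$ at $O_+$ once, and then follow a loop to points of $\mathcal S$ tending to the origin.*

*Proof.* Suppose such a sequence exists, and put $\xi=\pi-x$. Label each orbit by the value $y=a$ at $\xi=\delta$. By symmetry we may assume $a\to0^+$.

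*Comparison surface.* Near $O_-$, the unstable manifold is generated by an analytic function that is even in $x+\pi$ and in $y$. Hence $\eta^4S_4=I^-$. The projection is singular at $\tau=\lambda$, but this instant can be bypassed in complex time, and the right-hand side of Eq. (4) is regular there. So the identity persists up to $\xi=\delta$.

Near $O_+$, consider the formal solution

$$P=\sum P_{jk}\xi^{2j}y^{2k}=-\tfrac12\xi^2+\tfrac\lambda2y^2+\cdots$$

of $|\nabla P|^2=2G$. Each further coefficient $P_{jk}$ is determined by those with $j'\le j$ and $k'\le k$, through division by $2(k\lambda-j)$. We keep only the terms in the following table, for which no divisor vanishes, and set $\mathcal E=\frac12|\nabla P|^2-G$.

| Case | Terms kept | Remainder $\mathcal E$ |
|---|---|---|
| $\lambda>1/2$ | $k\le2$ or $j\le1$ | divisible by $\xi^4y^6$ |
| $\lambda<1/2$ | $k\le2$ or $j=0$ | divisible by $\xi^2y^6$ |
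| $\lambda=1/2$ | $k\le1$ or $j=0$ | $\xi^2y^4(e_0+O(\xi^2+y^2))$ |

The retained series converges. Each row (fixed $k$) and each column (fixed $j$) is either explicit or a formal solution of an analytic equation $zg'=f(z,g)$, and such solutions converge by the Briot–Bouquet theorem.

The rows $k=0,1$ agree with $S_0$ and $S_2$, up to a constant. For $\lambda\ne1/2$, the row $k=2$ is $I^+/\eta^4$. For $\lambda=1/2$ we have $e_0\neq0$. Otherwise that row could be solved and would produce a primitive $I^+$, which Eq. (5) forbids.

Put $w=\dot\xi-P_\xi$, and restart time at $\xi=\delta$. By Lemma 1,

$$w(0)=ca^4+O(a^6),\qquad c\ne0\ \text{ if }\ \lambda\neq1/2 . \tag{9}$$

*Motion past the saddle.* Let $T$ be the time at which $y=\delta$. The ratios $r=\dot\xi/\xi$ and $\rho=\dot y/y$ obey

$$\dot r=1-r^2+O(\xi^2+y^2),\qquad \dot\rho=\lambda^2-\rho^2+O(\xi^2+y^2).$$

Thus $\rho$ stays within $O(\delta^2)$ of $\lambda$. The ratio $r$ starts in $[-3/2,-1/2]$ and cannot re-enter this interval after leaving it. Let $[0,t_1]$ be the part of $[0,T]$ during which it is inside.

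On $[0,t_1]$, $\xi$ decays and $y$ grows exponentially, so $\int(\xi^2+y^2)\,dt$ is bounded independently of $a$. The two Riccati equations then bound $\int|r+1|\,dt$ and $\int|\rho-\lambda|\,dt$. Writing $\asymp$ for equality up to factors bounded above and below independently of $a$, we obtain

$$\xi\asymp e^{-t},\qquad y\asymp ae^{\lambda t}\le C .$$

The vector $\mathbf w=\dot q-\nabla P$, now with $q=(\xi,y)$, satisfies

$$\dot{\mathbf w}=-(\nabla^2P)\,\mathbf w-\nabla\mathcal E,\qquad \mathbf w\cdot(\dot q+\nabla P)=-2\mathcal E ,$$

where $\nabla^2P$ is the Hessian. The second relation bounds the $y$ component of $\mathbf w$ by $C(\xi|w|+|\mathcal E|)/y$. Since $P_{\xi y}=O(\xi y)$, the first relation gives

$$\dot w=\bigl(1+O(\xi^2+y^2)\bigr)w-\mathcal E_\xi+O(\xi\mathcal E).$$

Hence, with a factor $M(t)\asymp e^t$,

$$w(t)=M(t)\Big[w(0)-\int_0^tM^{-1}\bigl(\mathcal E_\xi+O(\xi\mathcal E)\bigr)dt'\Big]. \tag{10}$$

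The integral is $O((a^6+a^{4/\lambda})|\ln a|)$ if $\lambda>1/2$, and $O((a^6+a^{2/\lambda})|\ln a|)$ if $\lambda<1/2$. In both cases it is $o(a^4)$. So for $\lambda\ne1/2$,

$$|w|/\xi\asymp a^4e^{2t}\qquad\text{on }[0,t_1]. \tag{11}$$

*Contradiction.* At time $T$, the point $(\xi,\dot\xi)$ tends to zero along the analytic, centrally symmetric curve $\mathcal S_\delta$ obtained by carrying $\mathcal S$ back to $y=\delta$.

If $\lambda>1/2$, Eq. (11) gives $|w|/\xi=O(a^{4-2/\lambda})\to0$. Therefore $t_1=T$, and at that time $|w|\asymp\xi^{4\lambda-1}$. The slope $r$ is bounded, so $\mathcal S_\delta$ is a graph over $\xi$, and on it $w$ is an odd analytic function of $\xi$. This is impossible, because $1<4\lambda-1<3$.

If $\lambda\le1/2$, then $\kappa\ge3/4$. By Lemma 3, the solution of $L\psi=0$ that decays at $+\infty$ grows like $e^{-t}$ as $t\to-\infty$. For small $\delta$, the slope of $\mathcal S_\delta$ is therefore close to $-1$. It follows that $t_1=T$ and that $w/\xi$ is bounded at time $T$.

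For $\lambda<1/2$, however, Eq. (11) gives $|w|/\xi\asymp a^{4-2/\lambda}\to\infty$. For $\lambda=1/2$, the integrand in Eq. (10) has a fixed sign and size $\asymp a^4$, so $|w|/\xi\asymp T\to\infty$. ∎

Finally, the sign of $h$ decides how a slow orbit leaves $B$. Here and below $|h|$ is small.

**Lemma 5.** *Fix $c>0$. Suppose an orbit spends a sufficiently long time in $B$ and has $|y|\ge c$ at both entry and exit. Then $h\neq0$, and $h>0$ exactly when $y$ has changed sign.*

*Proof.* In $B$ we have $\ddot\xi=\alpha(t)^2\xi$ and $\ddot y=\beta(t)^2y$, with $|\alpha-1|\le\epsilon$ and $|\beta-\lambda|\le\epsilon$. We may take $2\epsilon<\min(\lambda,1-\lambda)$.

Consider the instant at which $y$ vanishes or, if there is none, at which $|y|$ is minimal. Let $m=|y|+|\dot y|>0$ at that instant, and let $s$ be the time from it to the nearer end of the stay.

Comparison with constant coefficients shows that $m\to0$ as the stay lengthens. It also gives $c\le Cme^{(\lambda+\epsilon)s}$ and, at the chosen instant,

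$$|\xi|+|\dot\xi|\le Ce^{-(1-\epsilon)s}\le C'm^{(1-\epsilon)/(\lambda+\epsilon)}=o(m).$$

Thus $h=\frac12(\dot y^2-\lambda^2y^2)+o(m^2)$. In the first case $y=0$, and in the second $\dot y=0$. ∎

### C. Lennard-Jones bonds

For a Lennard-Jones bond, the term $\kappa y^2/2$ in Eq. (2) becomes $\kappa y^2/2+by^3+O(y^4)$ with $b\ne0$. The symmetry $y\to-y$ is lost, but $R_1$ and Eq. (3) remain.

For $\kappa>1$ and small $h>0$, the curve $C_h$ is defined as before. It surrounds the origin because $F_2$ is positive definite. The function $S$ acquires a term $S_3y^3$, with

$$\frac d{dt}(\eta^3S_3)=-b\,\eta^3 .$$

By Eq. (6) with $\mu=3\lambda$, the residue of $e^{3\lambda u}(\lambda-\coth u)^3$ is $\frac32\lambda^2-1$. This is nonzero because $\lambda^2<0$.

The contour argument of Lemma 1 shows that the primitives regular at the two ends differ. As in Lemma 2, $D$ then has a nonzero cubic part. Hence $C_h\ne R_1C_h$ for all small $h>0$.

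## V. Chaotic dynamics

We say that an arc is *near* an arc $\gamma$ if it lies in a small neighbourhood of $\gamma$ and its ends are close to those of $\gamma$.

In each case we construct a class of arcs with a reproducing property. Every arc in the class contains two subarcs that return to the class in bounded time, one after a passage to the right and the other after a passage to the left. Nested subarcs then realize any one-sided sequence of signs. The orbits remain in a compact set modulo $2\pi$, and their speeds at passages are bounded below. Shifting time and taking limits gives all bi-infinite sequences, so the energy is chaotic.

### A. Weak bonds

Let $\kappa<1$. The local unstable manifold of $O$ meets the boundary of $B$ in a circle $Z$, parametrized by the position angle. It has two *rigid points*, where $y=0$, and two *loop points*, where $\xi=0$. As the time spent in $B$ tends to infinity, exit points approach $Z$, because any limiting orbit remains in $B$ for all negative times.

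At $h=0$, Lemma 5 shows that points of $\Pi\setminus\mathcal S$ close to the origin leave $B$ close to a rigid point. By continuity and the symmetry $\xi\to-\xi$, the two sides of $\mathcal S$ go to opposite rigid points. By Lemma 3, the exit points of the two halves of $\mathcal U\setminus\{0\}$ form two disjoint arcs, which we call *whiskers*. They are attached to $Z$ at the rigid points.

For $h\neq0$, consider orbits that arrive from the loop with $y>0$ and stay in $B$ for a long time. By Lemma 5 they leave near the closed half $y\le0$ of $Z$ if $h>0$, and near the half $y\ge0$ if $h<0$. We call this the *allowed half*.

**Choice of the sign of $h$.** At $h=0$, carry the exit points from the barrier at $-\pi$ along the separatrix to $\Sigma$. The part of $Z$ around the right rigid point gives an analytic arc $c_1\cup(-c_1)$ through the origin, tangent to $(\lambda,-\kappa)$. The right whisker gives an arc $c_2$ issuing from the origin.

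Truncate $c_1$ and $c_2$ at their first intersections, $\theta_1$ and $\theta_2$, with a small circle centred at the origin. The point $\theta_1$ lies on neither axis. For a small enough circle,

$$\theta_2\neq R_1\theta_1,\qquad \theta_2\neq R_2\theta_1 .$$

Otherwise, time reversal would produce the sequence excluded by Lemma 4.

Replacing $c_1$ by $-c_1$ if necessary, we arrange that $\theta_2$ is not in the closed quadrant of $\theta_1$. One coordinate axis then strictly separates the two points. Let $R$ be the reflection in that axis. Since $\theta_2\ne R\theta_1$, the pairs $\{\theta_1,\theta_2\}$ and $\{R\theta_1,R\theta_2\}$ interlace on the circle. With $\gamma=c_1\cup c_2$, it follows that

$$\text{every arc near }\gamma\text{ meets every arc near }R\gamma. \tag{12}$$

We choose the sign of $h$ for which $c_1$ comes from the allowed half of $Z$.

**Stretching of arcs.** Truncate $\mathcal U$ at the point that gives $\theta_2$ and at its negative, and truncate $\mathcal S$ correspondingly. Let $N$ be a thin, closed, centrally symmetric strip along $\mathcal S$, and let $N'$ be its mirror image along $\mathcal U$.

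A *long arc* joins the short sides of $N'$ within $N'$. A *crossing arc* joins the long sides of $N$ within $N$. We first choose the strips thin, and then choose $|h|>0$ small.

*(a) Every long arc contains a crossing arc.* This holds because $\mathcal U$ meets $\mathcal S$ only at the origin and passes there from one side to the other.

*(b) Every long arc contains a subarc that the flow carries to an arc in $\Sigma$ near $\gamma$.*

The two whiskers and the allowed half of $Z$ form a single arc $\hat Z$. Let the strip width and $h$ tend to zero. Starting points that converge to a nonzero point of $\mathcal U$ have exit points converging to a whisker. Starting points that converge to the origin stay in $B$ for times tending to infinity, so their exit points approach the allowed half.

The exit curve of a long arc therefore runs near $\hat Z$ from end to end. It contains a subarc near the part of $\hat Z$ that flows to $\gamma$.

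*(c) Every crossing arc contains a subarc that the flow carries to a long arc at the same barrier.*

The long sides of $N$ leave $B$ near opposite rigid points, both for $h=0$ and for small $h$. The position angle of the exit curve must therefore sweep across one of the loop points.

As $h\to0$, exits away from the rigid points can come only from starting points that approach $\mathcal S$. Their stays in $B$ become long, so these exits approach $Z$. The part of $Z$ around the loop point flows to a slight extension of $\mathcal U$. For small $h$ we obtain a long arc.

*(d) Every arc $\sigma$ near $\gamma$ contains a subarc that the flow carries to a crossing arc at the barrier $x=\pi$.*

The reversing symmetry associated with $R$ maps $N'$ at $-\pi$ to a copy of $N$ at $\pi$. Follow the points of this copy backwards through $B$. Let $N_0$ be the compact set of those that leave within a fixed small distance of the left rigid point. Continuing to $\Sigma$ defines a continuous injective map $g:N_0\to\Sigma$.

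By the time reverse of (b), every arc joining the short sides of $N$ has a subarc that $g$ maps near $R\gamma$. By Eq. (12), the compact set $g^{-1}(\sigma)$ meets every such arc.

We now use the planar crossing lemma [15]: a compact subset of a rectangle that meets every path between two opposite sides contains a continuum joining the other two sides. Applied to $g^{-1}(\sigma)$, it gives a continuum joining the long sides of $N$. Its image under $g$ is a compact connected subset of $\sigma$, hence a subarc. This proves (d).

Steps (b), (d) and (c), in that order, carry part of any long arc to a long arc at the next barrier on the right, with exactly one passage. The symmetry $\xi\to-\xi$ gives the same statement on the left. At fixed $h\ne0$ all times are bounded, since exit times are continuous on the compact strips.

Long arcs thus have the reproducing property for all small $h$ of the chosen sign. This proves part (i) of the theorem for $\kappa<1$.

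### B. Strong bonds

We first extend Lemma 2 to $8/\pi^2<\kappa<1$. Steps (a)–(c) hold for either sign of $h$, with $c_1$ replaced by whichever of $\pm c_1$ that sign allows. Take $h>0$.

Repeating (a) and (c) $n$ times and then using (b), we obtain orbits that make $n$ loops at one barrier and reach $\Sigma$ near $\pm\theta_1$. Let $n\to\infty$. A limiting orbit has $|\xi|<\pi$ for all earlier times, so its point on $\Sigma$ belongs to $C_h$. Since $C_h$ is centrally symmetric, its distance from $\theta_1$ tends to zero with $h$.

Suppose that $C_h=R_1C_h$ along a sequence $h\to0$. On the forward orbits of these curves, $\pi-x$ is positive and decreasing. By continuity it is nonnegative and nonincreasing on the orbit of $\theta_1$ at $h=0$. This holds for every small circle used to define $\theta_1$.

As the circle shrinks, the orbit of $\theta_1$ enters $B$ at $O_+$ and stays there for a long time. It does leave, because the stable manifold of $O_+$ cuts $\Sigma$ in the different direction $(\lambda,\kappa)$. By monotonicity it leaves near a loop point, and it reaches $\Pi$ at a point tending to the origin.

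That point lies on $\mathcal S$. Otherwise the orbit would next leave $B$ near a rigid point, with $|\xi|$ increasing. This contradicts Lemma 4. Hence $C_h\ne R_1C_h$ for all small $h>0$ whenever $\kappa>8/\pi^2$.

Now suppose the values of $h$ with $C_h=R_1C_h$ had an accumulation point in $(0,h_1]$. Near that point the normal displacement between the two curves is analytic in $h$ and in the position along the curve, so it would vanish identically. By connectedness the curves would coincide on all of $(0,h_1]$, which we have just excluded. There is also no accumulation at $h=0$. Coincidence therefore occurs at finitely many energies at most.

It remains to show that every energy with $C_h\ne R_1C_h$ is chaotic. The two curves surround the origin and enclose equal areas, so $C_h$ has points on both sides of $R_1C_h$. Being distinct analytic curves, they meet in finitely many points, and at one of these they cross. Let $\gamma$ now be a short subarc of $C_h$ around this crossing.

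Carry $\gamma$ forward to a Poincaré section of the next orbit $\Gamma_h$. There the Hartman–Grobman theorem gives coordinates in which the return map is

$$(u,v)\mapsto(\Lambda u,v/\Lambda),\qquad \Lambda>1 .$$

Every arc near $\gamma$ arrives with its ends on opposite sides of $u=0$, uniformly away from that line. After a fixed large number of returns, it contains an arc as close as desired to a fixed segment of $v=0$ around the origin.

The two halves of this segment contain pieces that flow to a translate of $\gamma$ on the right and to its mirror image on the left. Up to these symmetries, arcs near $\gamma$ therefore have the reproducing property.

This proves part (ii), and with it part (i) for $\kappa\ge1$. The same crossing argument, applied to the curves of Sect. IV C, proves part (iii). ∎

## VI. Conclusions and discussion

The commensurate harmonic dimer has chaotic orbits with arbitrary jump sequences at every nonzero stiffness. The energy balance of Ref. [2] does not mark the end of chaos. It is instead the condition that keeps $|y|\le\pi/2$, and under this condition chaos can be proved throughout an explicit window, apart from finitely many energies. The window widens linearly with $K$.

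Two features help to explain the absence of chaos in the stiff simulations. They start from the invariant plane $y=\dot y=0$, so they explore the rest of the energy level only when that plane is unstable. In addition, the coefficient in Eq. (8) is exponentially small in $\sqrt{K/U_0}$. This suggests that the chaotic layer is very thin, although we have not estimated its width.

The result carries over to every Frenkel–Kontorova chain with free ends, commensurate bond length and an even number of atoms. Displacements of the form $(u,v,v,u,u,v,\dots)$ are preserved by the dynamics and obey the dimer equations.

Some questions remain open. The theorem gives invariant chaotic sets, but does not show that they have positive phase-space volume. For $K\le K_c$ the proof does not determine on which side of $4U_0$ the chaotic interval lies. For $K>K_c$ we do not know whether any exceptional energy actually occurs.
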